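\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,enumerate}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\setN}{\mathbb{N}}
\newcommand{\setZ}{\mathbb{Z}}
\renewcommand{\vec}[1]{\mathbf{#1}}
\newcommand{\parikh}[1]{\|#1\|}
\newcommand{\comp}{\mathbin{;}}
\newcommand{\step}[1]{{\rightarrow_{#1}}}
\newcommand{\reach}[1]{{\xrightarrow{*}_{#1}}}

\begin{document}

\title[Presburger Inductive Invariants]{Presburger Inductive Invariants for Vector Addition Systems by a Direct Induction}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{reachability, Petri net, Presburger arithmetic, inductive invariant}

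\begin{abstract}
Leroux proved that if a Vector Addition System has no run from one Presburger set to another, then some Presburger inductive invariant contains the first set and avoids the second. The known proofs establish a structure theorem for reachability sets, and then build the invariant by a geometric argument on linearizations and their dimension. We give a short proof with neither stage. The invariants come from one induction on the numbers of counters and transitions. The only results used without proof are Dickson's lemma, Euler's lemma on paths, and the semi-linearity of Presburger sets.
\end{abstract}

\maketitle

\section{Introduction}

\noindent Reachability in Vector Addition Systems (VASs), or Petri nets, is a basic decision problem in the verification of concurrent systems. Following work of Sacerdote and Tenney~\cite{ST77}, it was shown decidable by Mayr~\cite{Mayr81}, Kosaraju~\cite{Kos82} and Lambert~\cite{Lam92}, whose method is known as the KLMST decomposition. Leroux~\cite{Ler10} derived from this decomposition that non-reachability always has a simple certificate: two Presburger sets with no run from the first to the second are separated by a Presburger inductive invariant. He later found proofs that avoid the decomposition~\cite{Ler11,Ler12}, and the second of these is the simplest earlier proof we know. It has four parts. A well-quasi-order on runs, which goes back to Jan\v{c}ar~\cite{Jan90}, splits the reachability relation into finitely many translated monoids. The cones of these monoids are shown to be definable in linear arithmetic. The monoids are replaced by finitely generated ones, called linearizations, and disjoint sets are shown to have linearizations that meet in smaller dimension. Lastly, the source and the target are enlarged in turn until they are complementary. Bizi\`ere, Leroux and Sutre recently replaced the last part by a forward construction~\cite{BLS26a} and extended the theorem to branching VASs~\cite{BLS26b}. Their construction for VASs still rests on the order on runs, the structure theorem, linearizations and dimension.

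\smallskip

In this paper we prove the same theorem, for arbitrary Presburger sources and targets \cite[Theorem~8.3 and Corollary~8.4]{Ler10}, with none of these four parts and without the KLMST decomposition theorem. We consider decreasing chains of Presburger relations. A chain is \emph{sound} if, whenever one pair is picked from each of its members, the lines through suitable picks contain true reachability pairs. Soundness passes to unions and compositions, simply by extracting subsequences. Now a run on which every counter gets high and every transition is frequent has its ends in an explicit Presburger relation. These relations are closed under further steps, and they form a sound chain. Any other run is a concatenation of boundedly many runs of systems with fewer counters or fewer transitions, joined by single steps, and induction applies to those systems.

\smallskip

Several ingredients are borrowed, and are proved again here. The pumping in Lemma~\ref{lem:pump} is Kosaraju's~\cite{Kos82}, for a single graph; see also \cite[Section~2]{Las18} and \cite[Appendix~A]{Ler10}. Deleting a transition and storing a bounded counter in the state are the reductions of the KLMST algorithm, although we need none of its graph sequences, characteristic systems or coverability tests. Reading the pumping conditions on a sequence of larger and larger witnesses is in the spirit of \cite[Definition~3.2]{Ler10} and~\cite{LS15}. Lemma~\ref{lem:high} is a non-quantitative form of an argument of Rackoff~\cite{Rac78}, used for a similar purpose in~\cite{LS19}. Lemma~\ref{lem:closure}(i) appears in \cite[Section~5.1]{BLS26a}. The notion closest to soundness is the asymptotic overapproximation of Guttenberg, Czerwi\'nski and Lasota~\cite{GCL25}. It also asks for rays inside the approximated set, but it quantifies over all interior directions, and its intersection lemma requires a hypothesis on dimensions. To our knowledge, what is new here is the notion of a sound chain and the induction of Section~\ref{sec:inductive}.

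\smallskip

\emph{Outline of the paper}: Section~\ref{sec:vas} fixes the notation and the class of systems on which the induction runs. Section~\ref{sec:chains} defines sound chains. Section~\ref{sec:large} studies the chain of \emph{large pairs}. Section~\ref{sec:inductive} carries out the induction, and Section~\ref{sec:main} derives Leroux's theorem.

\section{Vector Addition Systems}\label{sec:vas}

\noindent We write $\vec{x}[i]$ for the $i$th component of a vector, $\vec{e}_i$ for the $i$th unit vector, and $\leq$ for the component-wise order. Sequences are infinite and indexed from $1$, and so are subsequences. \emph{Dickson's lemma} states that every sequence in $\setN^k$ has a non-decreasing subsequence. It implies that every subset of $\setN^k$ has finitely many minimal elements.

A subset of $\setN^k$ is \emph{Presburger} if it is definable in $\operatorname{FO}(\setN,+,\leq)$. By the theorem of Ginsburg and Spanier~\cite{GS66}, these sets are the finite unions of \emph{linear sets} $\vec{b}+\setN\vec{p}_1+\cdots+\setN\vec{p}_h$ with $\vec{b},\vec{p}_1,\ldots,\vec{p}_h\in\setN^k$.

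Fix a dimension $d$. The indices $1,\ldots,d$ are called \emph{counters}, the vectors of $\setN^d$ \emph{configurations}, and the subsets of $\setN^d\times\setN^d$ \emph{relations}. The composition $R\comp R'$ is the set of pairs $(\vec{x},\vec{y})$ such that $(\vec{x},\vec{c})\in R$ and $(\vec{c},\vec{y})\in R'$ for some $\vec{c}$. Boolean operations and composition preserve Presburger relations.

A \emph{VAS} is a finite set $A\subseteq\setZ^d$. It has a step from a configuration $\vec{x}$ to a configuration $\vec{y}$ when $\vec{y}-\vec{x}\in A$. For the induction we let some of the counters serve as a control state.

\begin{definition}
Let $F$ be a set of counters, called \emph{free}, and let $\bar F$ be its complement. The \emph{state} of a configuration $\vec{x}$ is its restriction $\vec{x}|_{\bar F}$. A \emph{system} is a pair $G=(F,T)$, where $T$ is a finite set of \emph{transitions} $(p,\vec{a},q)$ with $p,q\in\setN^{\bar F}$, $\vec{a}\in\setZ^d$ and $q=p+\vec{a}|_{\bar F}$. Such a transition $t$ gives a \emph{step} $\vec{x}\xrightarrow{t}\vec{y}$ between two configurations when $\vec{x}$ has state $p$ and $\vec{y}=\vec{x}+\vec{a}$.
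\end{definition}

A VAS is thus a system in which all counters are free. The steps of $G$ form a Presburger relation $\step{G}$, whose reflexive and transitive closure is the \emph{reachability relation} $\reach{G}$.

The \emph{graph} of $G$ has an edge from $p$ to $q$ for each transition $(p,\vec{a},q)$. Its set of vertices $Q$ consists of the endpoints of these edges. A path $\pi$ in this graph has a length $|\pi|$, a \emph{Parikh image} $\parikh{\pi}\in\setN^T$ counting the occurrences of each transition, and a \emph{displacement} $\delta(\pi)$, the sum of its vectors $\vec{a}$. The displacement is a linear function of the Parikh image. We write $\vec{x}\xrightarrow{\pi}\vec{y}$ when the transitions of $\pi$ give successive steps from $\vec{x}$ to $\vec{y}$, and we call these steps a \emph{run}.

\emph{Euler's lemma} concerns a graph that is connected when orientations are ignored. It states that a vector $\mu\in\setN^T$ with positive components is the Parikh image of a path from $p$ to $q$ if and only if, at every vertex $o$, the $\mu$-weight of the outgoing edges minus that of the incoming edges equals $[o=p]-[o=q]$. Here a bracket is $1$ if the equality holds and $0$ otherwise. A vector is \emph{balanced} if the two weights agree at every vertex.

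A vector of $\setN^d$ is \emph{free} if it vanishes outside $F$, and \emph{$m$-high} if all its components in $F$ are at least $m$. Let $\alpha\in\setN$ bound the absolute values of the components of the vectors $\vec{a}$ in $T$. The following two facts are immediate from the definition of a step.
\begin{enumerate}
\item[(M)] If $\vec{x}\xrightarrow{\pi}\vec{y}$ and $\vec{f}$ is free, then $\vec{x}+\vec{f}\xrightarrow{\pi}\vec{y}+\vec{f}$.
\item[(H)] If a path $\pi$ starts at the state of $\vec{x}$ and $\vec{x}$ is $\alpha|\pi|$-high, then $\vec{x}\xrightarrow{\pi}\vec{x}+\delta(\pi)$.
\end{enumerate}
Replacing each transition $(p,\vec{a},q)$ by $(q,-\vec{a},p)$ reverses all runs. Arguments ``by symmetry'' refer to this reversal.

\section{Sound Chains}\label{sec:chains}

\noindent This section defines sound chains and proves their closure properties. No system is involved.

\begin{definition}
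A sequence $(\vec{z}_n)_n$ in $\setN^d\times\setN^d$ is \emph{aligned with} a relation $R$ if for all $i<j$,
$$\vec{z}_i+k!\,(\vec{z}_j-\vec{z}_i)\in R\quad\text{for all sufficiently large }k.$$
A \emph{chain} is a sequence $R_1\supseteq R_2\supseteq\cdots$ of Presburger relations. A \emph{selection} from it is a sequence $(\vec{z}_n)_n$ with $\vec{z}_n\in R_n$ for every $n$. The chain is \emph{sound for} $R$ if every selection has a subsequence aligned with $R$.
\end{definition}

The threshold on $k$ may depend on $i$ and $j$, and we do not require $R\subseteq R_n$. A subsequence of a selection is a selection, since the chain decreases, and a subsequence of an aligned sequence is aligned. A chain that is sound for $R$ is sound for every relation containing $R$.

\begin{example}
Let $d=1$ and $R=\{(x,y)\mid y\leq 2^x\}$. The relations $R_n=R\cup\{(x,y)\mid x\geq n\}$ are Presburger, because only finitely many pairs of $R$ have $x<n$. A selection has either a constant subsequence in $R$, or a non-decreasing subsequence along which $x$ strictly increases. Both are aligned with $R$, the second because $2^x$ outgrows every linear function. So $(R_n)_n$ is sound for $R$.
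\end{example}

\begin{lemma}\label{lem:closure}\leavevmode
\begin{enumerate}[\upshape(i)]
\item For every Presburger relation $P$, the constant chain $(P)_n$ is sound for $P$.
\item If $(R_n)_n$ is sound for $R$ and $(R'_n)_n$ is sound for $R'$, then $(R_n\cup R'_n)_n$ is sound for $R\cup R'$ and $(R_n\comp R'_n)_n$ is sound for $R\comp R'$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) A sequence in $P$ has a subsequence $(\vec{z}_n)_n$ inside one linear set $\vec{b}+\setN\vec{p}_1+\cdots+\setN\vec{p}_h\subseteq P$. Choose a vector of coefficients $\vec{c}_n\in\setN^h$ for each $\vec{z}_n$. By Dickson's lemma we may assume that $(\vec{c}_n)_n$ is non-decreasing. For $i<j$ and $\lambda\in\setN$, the vector $\vec{z}_i+\lambda(\vec{z}_j-\vec{z}_i)$ has the coefficients $\vec{c}_i+\lambda(\vec{c}_j-\vec{c}_i)\in\setN^h$, so it lies in $P$.

(ii) A selection from the union has a subsequence that is a selection from one of the two chains, which gives the first claim. Given a selection $(\vec{x}_n,\vec{y}_n)_n$ from the composition, choose $\vec{c}_n$ with $(\vec{x}_n,\vec{c}_n)\in R_n$ and $(\vec{c}_n,\vec{y}_n)\in R'_n$. After two extractions, $(\vec{x}_n,\vec{c}_n)_n$ is aligned with $R$ and $(\vec{c}_n,\vec{y}_n)_n$ is aligned with $R'$. Then $(\vec{x}_n,\vec{y}_n)_n$ is aligned with $R\comp R'$, with $\vec{c}_i+k!\,(\vec{c}_j-\vec{c}_i)$ as the intermediate configuration.
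\end{proof}

\begin{lemma}\label{lem:inside}
Let $(R_n)_n$ be sound for a Presburger relation $P$. Then $R_n\subseteq P$ for all large $n$.
\end{lemma}
\begin{proof}
Otherwise no $R_n$ is included in $P$, so there is a selection in the complement of $P$. It has a subsequence aligned with $P$. By Lemma~\ref{lem:closure}(i), a further subsequence $(\vec{z}_n)_n$ is also aligned with the complement of $P$. For large $k$, the pair $\vec{z}_1+k!\,(\vec{z}_2-\vec{z}_1)$ then lies both in $P$ and outside $P$.
\end{proof}

\section{Large Pairs}\label{sec:large}

\noindent Throughout this section, $G=(F,T)$ is a system with $T\neq\emptyset$. We define a chain for $G$, prove that it is sound for $\reach{G}$, and give a condition under which it contains the ends of a run.

\medskip

Let $C$ be the set of configurations whose state is in $Q$. A run that starts or ends in $C$ stays in $C$. For $m\geq1$ and $J\subseteq F$, consider the configurations $\vec{c}\in C$ with $\vec{c}[i]\geq m$ for all $i\in J$. Let $U_{m,J}$ be the set of configurations that can reach such a $\vec{c}$, and let $V_{m,J}$ be the set of those reachable from such a $\vec{c}$. By~(M), these subsets of $C$ are closed under adding free vectors. By Dickson's lemma, applied to each of the finitely many states, each of them has a finite \emph{basis} $B$: it is the set of sums $\vec{b}+\vec{f}$ with $\vec{b}\in B$ and $\vec{f}$ free. In particular these sets are Presburger.

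\begin{definition}\label{def:large}
A pair $(\vec{x},\vec{y})\in U_{m,F}\times V_{m,F}$ is \emph{$m$-large} if some path from the state of $\vec{x}$ to the state of $\vec{y}$ has displacement $\vec{y}-\vec{x}$ and uses every transition at least $m$ times. The set of $m$-large pairs is denoted by $L_m$.
\end{definition}

The path in this definition need not give a run from $\vec{x}$.

\begin{lemma}\label{lem:large}
The sequence $(L_m)_m$ is a chain, and $L_m\comp\step{G}\subseteq L_m$ for every $m$.
\end{lemma}
\begin{proof}
If the graph is not connected, then $L_m$ is empty. Otherwise, Euler's lemma expresses the existence of the path by linear constraints on its Parikh image. In both cases $L_m$ is Presburger. Clearly $L_{m+1}\subseteq L_m$. A step from $\vec{y}\in V_{m,F}$ stays in $V_{m,F}$, and its transition can be appended to the path.
\end{proof}

\begin{lemma}\label{lem:pump}
The chain $(L_m)_m$ is sound for $\reach{G}$.
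\end{lemma}
\begin{proof}
Let $(\vec{x}_n,\vec{y}_n)_n$ be a selection, with paths $\pi_n$ as in Definition~\ref{def:large}. As $\pi_2$ uses every transition twice, the graph is connected and every edge lies on a cycle. Hence the graph is strongly connected.

By the finiteness of $Q$ and Dickson's lemma, there is an infinite set of indices along which the states of $\vec{x}_n$ and of $\vec{y}_n$ are constant and $(\vec{x}_n,\vec{y}_n)$ is non-decreasing. Thin it out so that, for any two of its indices $i<j$, the number $j-\alpha|Q|$ exceeds every component of $\vec{x}_i$, $\vec{y}_i$ and $\parikh{\pi_i}$. We show that the resulting subsequence is aligned with $\reach{G}$. Fix two of its indices $i<j$, and put
$$\vec{x}=\vec{x}_i,\qquad \vec{y}=\vec{y}_i,\qquad \vec{r}=\vec{x}_j-\vec{x}_i,\qquad \vec{s}=\vec{y}_j-\vec{y}_i.$$
The vectors $\vec{r}$ and $\vec{s}$ are free.

Since $\vec{x}_j\in U_{j,F}$, some run leads from $\vec{x}_j$ to a $j$-high configuration. By~(H), it can be continued along a path of length less than $|Q|$ back to the state of $\vec{x}$. At its end every free counter is at least $j-\alpha|Q|$, hence larger than in $\vec{x}$. The symmetric argument applies to $\vec{y}_j\in V_{j,F}$. We get cycles $u,v$ and free $1$-high vectors $\vec{r}',\vec{s}'$ such that
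\begin{equation}\label{eq:uv}
\vec{x}+\vec{r}\xrightarrow{u}\vec{x}+\vec{r}'\qquad\text{and}\qquad \vec{y}+\vec{s}'\xrightarrow{v}\vec{y}+\vec{s}.
\end{equation}

The vector $\theta=\parikh{\pi_j}-\parikh{\pi_i}$ has positive components. It is balanced, because the two paths have the same endpoints. Choose $K\geq1$ such that the balanced vector $K\theta-\parikh{u}-\parikh{v}$ has positive components. By Euler's lemma it is the Parikh image of a cycle $w$ on the state of $\vec{y}$. The vectors $\vec{f}=(K-1)\vec{r}+\vec{r}'$ and $\vec{g}=(K-1)\vec{s}+\vec{s}'$ are free and $1$-high, and
$$\delta(w)=K(\vec{s}-\vec{r})-(\vec{r}'-\vec{r})-(\vec{s}-\vec{s}')=\vec{g}-\vec{f}.$$

Let $n\geq\alpha\max(|\pi_i|,|w|)$. For all $h,l\in\setN$ with $h+l+1=n$, we have
\begin{align*}
\vec{x}+(l+1)K\vec{r}+h\vec{f}\ &\xrightarrow{\,u\,}\ \vec{x}+lK\vec{r}+(h+1)\vec{f},\\
\vec{y}+(l+1)\vec{f}+h\vec{g}\ &\xrightarrow{\,w\,}\ \vec{y}+l\vec{f}+(h+1)\vec{g},\\
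\vec{y}+(l+1)\vec{g}+hK\vec{s}\ &\xrightarrow{\,v\,}\ \vec{y}+l\vec{g}+(h+1)K\vec{s}.
\end{align*}
The first and third lines follow from~\eqref{eq:uv} and~(M). The second follows from~(H), since its source is $n$-high. Fact~(H) also applies to the path $\pi_i$ from $\vec{x}+n\vec{f}$. Concatenating these runs gives
$$\vec{x}+nK\vec{r}\ \xrightarrow{u^n}\ \vec{x}+n\vec{f}\ \xrightarrow{\pi_i}\ \vec{y}+n\vec{f}\ \xrightarrow{w^n}\ \vec{y}+n\vec{g}\ \xrightarrow{v^n}\ \vec{y}+nK\vec{s}.$$
For all large $k$ we may take $n=k!/K$, so $(\vec{x},\vec{y})+k!\,(\vec{r},\vec{s})$ belongs to $\reach{G}$.
\end{proof}

In the next lemma, different counters may be high at different moments.

\begin{lemma}\label{lem:high}
For every $m\geq1$ there is $N\in\setN$ with the following property. If a run from $\vec{x}$ to $\vec{y}$ uses every transition at least $m$ times, and every free counter is at least $N$ in some configuration of the run, then $(\vec{x},\vec{y})\in L_m$.
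\end{lemma}
\begin{proof}
Choose $N$ such that $N-m$ bounds all components of the vectors in the bases of $U_{m,J}$ and $V_{m,J}$, for all $J\subseteq F$. For $i\in F$ we claim that
\begin{equation}\label{eq:add}
\vec{c}\in U_{m,J}\ \text{ and }\ \vec{c}[i]\geq N\quad\Longrightarrow\quad \vec{c}\in U_{m,J\cup\{i\}}.
\end{equation}
Indeed, write $\vec{c}=\vec{b}+\vec{f}$ with $\vec{b}$ in the basis and $\vec{f}$ free. Then $\vec{f}[i]\geq m$, so $\vec{c}-m\vec{e}_i\in U_{m,J}$. Adding $m\vec{e}_i$ to a run that witnesses this membership proves~\eqref{eq:add}.

Now follow the given run backwards from $\vec{y}\in C=U_{m,\emptyset}$. Membership in $U_{m,J}$ passes from a configuration to its predecessor, and by~\eqref{eq:add} we can add $i$ to $J$ whenever the free counter $i$ is at least $N$. Hence $\vec{x}\in U_{m,F}$. By symmetry $\vec{y}\in V_{m,F}$. The run itself supplies the path required by Definition~\ref{def:large}.
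\end{proof}

\section{Inductive Relations}\label{sec:inductive}

\noindent A relation $I$ is \emph{inductive} for a system $G$ if it is Presburger, contains the identity on $\setN^d$, and satisfies $I\comp\step{G}\subseteq I$. In this section we show that every system has a sound chain of inductive relations.

\medskip

The \emph{rank} of $G=(F,T)$ is $(|F|,|T|)$, and ranks are compared lexicographically. A \emph{subsystem} of $G$ is a system $G'$ of strictly smaller rank with $\step{G'}\subseteq\step{G}$. Its \emph{exit relation} is the Presburger relation $\step{G}\setminus\step{G'}$.

\begin{lemma}\label{lem:phases}
Let $G=(F,T)$ with $T\neq\emptyset$, and let $m\geq1$. There are subsystems $G_1,\ldots,G_\ell$ of $G$, with $\ell\geq1$, whose exit relations $X_1,\ldots,X_\ell$ satisfy
$$\reach{G_1}\comp X_1\comp\reach{G_2}\comp X_2\comp\cdots\comp\reach{G_\ell}\comp X_\ell\ \subseteq\ L_m.$$
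\end{lemma}
\begin{proof}
Take $N$ from Lemma~\ref{lem:high}. We use two kinds of subsystems.

For $t\in T$, consider $(F,T\setminus\{t\})$. Each of its exits is a step along $t$.

For $i\in F$, consider the system with free counters $F\setminus\{i\}$, whose states also record counter~$i$, and with the transitions
$$\big((p,h),\ \vec{a},\ (q,h+\vec{a}[i])\big)\qquad\text{for }(p,\vec{a},q)\in T\text{ and }h,\,h+\vec{a}[i]\in\{0,\ldots,N-1\}.$$
Its steps are exactly the steps of $G$ in which counter $i$ is below $N$ at both ends. So in each of its exits, counter $i$ is at least $N$ at one end.

List each subsystem of the first kind $m$ times and each of the second kind once, in any order. A pair in the displayed composition is joined by a run of $G$ that contains a separate exit for each entry of the list. Lemma~\ref{lem:high} applies to this run.
\end{proof}

\begin{theorem}\label{thm:chain}
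Every system $G$ has a chain of inductive relations that is sound for $\reach{G}$.
\end{theorem}
\begin{proof}
We use induction on the rank of $G=(F,T)$. If $T=\emptyset$, the identity is inductive and Lemma~\ref{lem:closure}(i) applies. Suppose that $T\neq\emptyset$.

The inductive relations for $G$ form a countable family, which contains $\setN^d\times\setN^d$ and is closed under finite intersections. Enumerate it, with repetitions if it is finite, and let $I_n$ be the intersection of its first $n$ members. We prove that the chain $(I_n)_n$ is sound for $\reach{G}$. Let $(\vec{z}_j)_j$ be a selection from it. By construction,
\begin{equation}\label{eq:almost}
\text{every inductive relation for $G$ contains $\vec{z}_j$ for all but finitely many $j$.}
\end{equation}
It suffices to find a chain, sound for $\reach{G}$, each member of which contains $\vec{z}_j$ for infinitely many $j$. Some subsequence of $(\vec{z}_j)_j$ is then a selection from that chain, and a further subsequence is aligned with $\reach{G}$.

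If each $L_m$ contains $\vec{z}_j$ for infinitely many $j$, we are done by Lemma~\ref{lem:pump}. Otherwise, fix $m$ such that $\vec{z}_j\in L_m$ for only finitely many $j$, and take $G_1,\ldots,G_\ell$ and $X_1,\ldots,X_\ell$ from Lemma~\ref{lem:phases}. By the induction hypothesis, each $G_k$ has a chain $(I_{k,n})_n$ of relations, inductive for $G_k$, that is sound for $\reach{G_k}$. Put
$$W_{k,n}=I_{1,n}\comp X_1\comp\cdots\comp I_{k-1,n}\comp X_{k-1}\comp I_{k,n}\qquad\text{and}\qquad W_n=W_{1,n}\cup\cdots\cup W_{\ell,n}.$$
All the relations $\reach{G_k}$ and $X_k$ are included in the transitive relation $\reach{G}$. So by Lemma~\ref{lem:closure}, the chain $(W_n)_n$ is sound for $\reach{G}$. By Lemmas~\ref{lem:closure} and~\ref{lem:phases}, the chain $(W_{\ell,n}\comp X_\ell)_n$ is sound for the Presburger relation $L_m$. Lemma~\ref{lem:inside} therefore gives $W_{\ell,n}\comp X_\ell\subseteq L_m$ for all large $n$.

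For these $n$, the relation $W_n\cup L_m$ is inductive for $G$. Indeed, it is Presburger, and it contains $W_{1,n}=I_{1,n}$, hence the identity. As $\step{G}=\step{G_k}\cup X_k$ for every $k$, closure under steps follows from these inclusions:
\begin{align*}
W_{k,n}\comp\step{G_k}&\subseteq W_{k,n} &&\text{since $I_{k,n}$ is inductive for $G_k$,}\\
W_{k,n}\comp X_k&\subseteq W_{k+1,n} &&\text{for $k<\ell$, since $I_{k+1,n}$ contains the identity,}\\
W_{\ell,n}\comp X_\ell&\subseteq L_m &&\text{by the choice of $n$,}\\
L_m\comp\step{G}&\subseteq L_m &&\text{by Lemma~\ref{lem:large}.}
\end{align*}
By~\eqref{eq:almost} and the choice of $m$, the relation $W_n$ contains $\vec{z}_j$ for all but finitely many $j$. This holds for all large $n$, and so for all $n$ because the chain decreases. Thus $(W_n)_n$ is the required chain.
\end{proof}

\begin{corollary}\label{cor:relation}
Every Presburger relation containing $\reach{G}$ contains an inductive relation for $G$.
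\end{corollary}
\begin{proof}
The chain of Theorem~\ref{thm:chain} is sound for the given relation, so Lemma~\ref{lem:inside} applies.
\end{proof}

\section{Presburger Complete Separators}\label{sec:main}

\noindent It remains to pass from relations to sets. We use the terminology of~\cite{Ler10}. For a given VAS, a pair $(S,S')$ of sets of configurations is a \emph{separator} if no run leads from $S$ to $S'$. It is \emph{Presburger} if both sets are, and \emph{complete} if $S\cup S'=\setN^d$. A \emph{forward invariant} is a set of configurations that no step leaves.

\begin{theorem}[{Leroux \cite[Theorem~8.3]{Ler10}}]\label{thm:main}
For every Presburger separator $(S,S')$ of a VAS, there is a Presburger forward invariant $Y$ with $S\subseteq Y$ and $Y\cap S'=\emptyset$. Hence $(S,S')$ is included, component-wise, in the Presburger complete separator $(Y,\setN^d\setminus Y)$.
\end{theorem}
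\begin{proof}
View the VAS as a system $G$. The complement of $S\times S'$ is a Presburger relation containing $\reach{G}$. By Corollary~\ref{cor:relation} it contains an inductive relation $I$. The set
$$Y=\{\vec{y}\in\setN^d\mid \exists\vec{x}\in S\ \ (\vec{x},\vec{y})\in I\}$$
is Presburger. It contains $S$ because $I$ contains the identity, it is a forward invariant because $I\comp\step{G}\subseteq I$, and it avoids $S'$ because $I$ avoids $S\times S'$.
\end{proof}

\begin{corollary}[{Leroux \cite[Corollary~8.4]{Ler10}}]\label{cor:final}
In a VAS, a configuration $\vec{s}'$ is unreachable from a configuration $\vec{s}$ exactly when some Presburger forward invariant contains $\vec{s}$ and not $\vec{s}'$.
\end{corollary}
\begin{proof}
Such an invariant contains every configuration reachable from $\vec{s}$. For the converse, apply Theorem~\ref{thm:main} to $(\{\vec{s}\},\{\vec{s}'\})$.
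\end{proof}

\section{Conclusion}

\noindent Presburger invariants for VASs follow from one pumping lemma and one induction, with no description of the reachability sets. Since Presburger arithmetic is decidable, one can test whether a formula defines an invariant as in Corollary~\ref{cor:final}. Searching in parallel for such a formula and for a run is the decision procedure of~\cite{Ler10}, so the argument above is also a complete proof that VAS reachability is decidable.

\smallskip

The earlier proofs pass through structural results of independent interest, such as the semi-pseudo-linearity of Parikh images~\cite{Ler10} and the almost semi-linearity of reachability relations~\cite{Ler11,Ler12}. The present proof neither uses nor reproves them. It also gives no bound on the size of the invariants, because Lemma~\ref{lem:inside} is proved by contradiction. We do not know whether sound chains can be adapted to the branching systems of~\cite{BLS26b}.

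\end{document}
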